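\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,fullpage}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\tO}{\tilde{\mathcal{O}}}
\newcommand{\Poi}{\operatorname{Poi}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\polylog}{\operatorname{polylog}}
\newcommand{\hP}{\widehat{\Phi}}

\title{Truly Perfect $L_p$ Sampling in Distributed Data Streams:\\
Tight Message Bounds and Adversarial Robustness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

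\begin{abstract}
In distributed monitoring, $k$ servers receive $m$ insertions to a vector $f\in\mathbb{R}^n$, and a coordinator must answer a query about $f$ after each one. Lin, Song, Woodruff, Xie, and Zhou showed that for $p\ge1$ and $m=\poly(n)$, an $L_p$ sample with additive error $1/\poly(n)$ can be maintained with $k^{\max(1,p-1)}\polylog(n)$ bits. For every $p>0$, we maintain $s$ independent $L_p$ samples, with no error and no probability of failure, using
\[
\cO\left(\frac{k\log m}{\log\left(1+k/(s\,k^{|p-1|})\right)}\right)
\]
messages in expectation, each of $\cO(\log nm)$ bits. We prove a lower bound that matches this up to a constant factor for polynomially large inputs, except when $1<p<2$ and $s$ is within a factor $k^{o(1)}$ below $k^{2-p}$. In particular, a single sample costs $\Theta(k^{p-1}\log m)$ messages for $p\ge2$ and $\Theta(k\log m/\log k)$ messages for $0<p<2$.

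The same construction tracks the moment $F_p$ to within a factor $1+\eps$ against an adaptive adversary with $\tO(k+k^{|p-1|}/\eps^2)$ bits, for every $p>0$, using shared randomness. For $1<p<2$ this removes the $k/\eps$ term from a recent bound of Woodruff, Xie, and Zhou, who left its removal open.
\end{abstract}

\section{Introduction}
Data that is produced at many locations is often too large to be shipped to one of them. The \emph{distributed monitoring model}~\cite{CMY11} describes this situation by $k$ servers, each linked to a coordinator. At step $t\in[m]$, a coordinate $i_t\in[n]$ is inserted at a server $j_t\in[k]$. We write $f_i^{(t)}(j)$ for the number of copies of $i$ that server $j$ has received by time $t$, and $f^{(t)}=\sum_j f^{(t)}(j)$ for the global frequency vector. The coordinator must hold an answer about $f^{(t)}$ at every time $t$, and the aim is to communicate as little as possible.

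\paragraph{Truly perfect $L_p$ sampler.}
One of the most useful answers to hold is a random sample. An $L_p$ sample is a coordinate drawn with probability proportional to $f_i^p$. Large values of $p$ favor frequent coordinates, while small values dampen them. A sampler whose probabilities are correct up to an additive $1/\poly(n)$ is called \emph{perfect}~\cite{JW18}, and one whose probabilities are exact is called \emph{truly perfect}~\cite{JWZ22}. Since applications usually need many samples, we make their number a parameter.

\begin{definition}[Continuous $L_p$ sampler]
A continuous $L_p$ sampler of size $s$ and error $\eta$ is a protocol with the following property. For every fixed stream and every time $t\ge1$, the coordinator's output is within total variation distance $\eta$ of a tuple of $s$ independent coordinates, each equal to $i$ with probability $(f^{(t)}_i)^p/\|f^{(t)}\|_p^p$. The sampler is \emph{truly perfect} if $\eta=0$.
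\end{definition}

The problem is well understood in two special cases, where cost is traditionally counted in messages. For uniform sampling of the updates, which corresponds to $p=1$, the works~\cite{CMYZ12,TW11} established that a sample of size $s$ without replacement costs $\Theta\bigl(k\log(m/s)/\log(1+k/s)\bigr)$ messages; weighted updates are treated in~\cite{JSTW19}. For sampling distinct elements, which corresponds to $p=0$, tight bounds appear in~\cite{CT15}.

For other exponents, a server cannot tell how much its update adds to $f_i^p$. Lin, Song, Woodruff, Xie, and Zhou~\cite{LSWXZ25} overcame this for $p\ge1$ and $m=\poly(n)$. They maintain one perfect sample with $k^{\max(1,p-1)}\polylog(n)$ bits, and they show that $\Omega(k^{\max(1,p-1)})$ bits are needed. Their result leaves an unspecified polylogarithmic gap and a nonzero error, does not cover $p<1$, and does not determine the cost of many samples. We therefore ask:
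\begin{quote}
Can $L_p$ samples be maintained exactly, and can their cost be determined as precisely as the cost of uniform samples?
\end{quote}

\subsection{Our Contributions}
Throughout, $p>0$ is fixed, hidden constants depend only on $p$, and $2\le k\le m$. A \emph{word} is $\cO(\log nm)$ bits, and every message in our protocols is one word long. As in the sampler of~\cite{LSWXZ25}, the parties have shared randomness. We set
\[K:=k^{|p-1|}.\]

\begin{theorem}\label{thm:ub}
For every $p>0$ and $s\ge1$, there is a truly perfect continuous $L_p$ sampler of size $s$ whose expected number of messages, on any stream of length $m$, is
\[
\cO\left(\frac{k\log m}{\log\left(1+\frac{k}{sK}\right)}\right).
\]
In particular, it is $\cO\bigl((k+sK)\log m\bigr)$.
\end{theorem}

The bound has the same form as the one for uniform sampling, with $sK$ in place of $s$. For $s=1$ and $m=\poly(n)$ it gives $\cO(k^{\max(1,p-1)}\log^2n)$ bits. For $p<2$, it shows that $k/K$ samples, a polynomial number in $k$, can be maintained with only $\cO(k\log m)$ messages. When $s=\cO(1)$ or $p\ge2$, the theorem also holds with private randomness alone (Lemma~\ref{lem:private}).

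Our lower bound allows constant error, shared randomness, and messages of any length.

\begin{theorem}\label{thm:lb}
For every $p>0$ there is a constant $C_p$ such that the following holds whenever $N:=\min(n,m)\ge(2sk)^{C_p}$. For every continuous $L_p$ sampler of size $s$ and error $1/4$, there is a stream of length at most $m$ on which the expected number of messages is
\[
\Omega\left(\frac{k\log N}{\log(1+k^p/s)}+s\,k^{p-1}\log N\right).
\]
\end{theorem}

\begin{corollary}\label{cor:tight}
Let $m\le\poly(n)$ and $\min(n,m)\ge(2sk)^{C_p}$. The number of messages in Theorem~\ref{thm:ub} is optimal up to a constant factor
\begin{enumerate}
\item for all $s$, if $p\le1$ or $p\ge2$;
\item for $s\ge k^{2-p}$ and for $s\le k^{2-p-\Omega(1)}$, if $1<p<2$.
\end{enumerate}
In particular, one sample costs $\Theta(k^{p-1}\log m)$ messages for $p\ge2$ and $\Theta(k\log m/\log k)$ messages for $0<p<2$.
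\end{corollary}

In the remaining range of $s$, the two bounds differ by a factor of at most $\cO(\log k)$, and we do not know which is correct. Measured in bits rather than messages, they differ by a further factor of the word length.

\paragraph{Moment estimation and adversarial robustness.}
Our sampler also yields an estimate of the moment $F_p=\|f\|_p^p$. For static inputs, this gives a $(1+\eps)$-approximation with $\cO(k+K/\eps^2)$ words, with no further logarithmic factors (Corollary~\ref{cor:est}).

In the adversarially robust setting, each update may depend on the estimates that the coordinator has published so far. The adversary is computationally unbounded, but sees neither the messages nor the random bits of the parties.

\begin{theorem}\label{thm:robust}
For every $p>0$ and $\eps,\delta\in(0,1)$, there is a protocol that, against any adaptive adversary, publishes a $(1+\eps)$-approximation to $F_p$ at all $m$ times with probability at least $1-\delta$. Its expected number of messages is
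\[
\cO\left(\left(k+\frac{K}{\eps^2}\log\frac m\delta\right)\log m\right).
\]
\end{theorem}

For every $p>1$, this matches the $\tilde\Omega(k+k^{p-1}/\eps^2)$ bit lower bound of Woodruff and Zhang~\cite{WZ12} up to logarithmic factors. At $p=1$, the better bound $\tO(k+\sqrt k/\eps)$ is known~\cite{HYZ12,XZH23,CSS25}. Figure~\ref{fig:results} compares our bounds with earlier ones.

\begin{figure}[!htb]
\centering
\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|l|l|l|}\hline
\textbf{Problem} & \textbf{Previous upper bound} & \textbf{This paper (messages)}\\\hline\hline
One sample, $p\ge2$ & $\tO(k^{p-1})$, perfect~\cite{LSWXZ25} & $\Theta(k^{p-1}\log n)$\\\hline
One sample, $1<p<2$ & $\tO(k)$, perfect~\cite{LSWXZ25} & $\Theta(k\log n/\log k)$\\\hline
$s\ge k^{2-p}$ samples, $1<p<2$ & $\tO(sk)$, by repeating~\cite{LSWXZ25} & $\Theta(sk^{p-1}\log n)$\\\hline
$s$ samples, $0<p<1$ & none known to us & $\Theta\bigl(k\log n/\log(1+k^p/s)\bigr)$\\\hline
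Robust $F_p$, $p\ge2$ & $\tO(k^{p-1}/\eps^2)$~\cite{LSWXZ25} & $\cO(k^{p-1}\eps^{-2}\log^2n)$\\\hline
Robust $F_p$, $1<p<2$ & $\tO(k/\eps+k^{p-1}/\eps^2)$~\cite{WXZ26} & $\cO(k\log n+k^{p-1}\eps^{-2}\log^2n)$\\\hline
\end{tabular}
\caption{Bounds for $m=n^{\Theta(1)}$. All of our samplers are truly perfect. The notation $\tO$ suppresses factors of $\polylog(n/\eps)$.}
\label{fig:results}
\end{figure}

\paragraph{Comparison with \cite{WXZ26}.}
For $p\ge2$, the bound $\tO(k^{p-1}/\eps^2)$ for moment estimation was obtained for static inputs in~\cite{EKMWZ24}, for oblivious streams in~\cite{HXZW25}, and for adaptive streams in~\cite{LSWXZ25}. Woodruff, Xie, and Zhou~\cite{WXZ26} recently treated $1<p<2$. They achieve $\tO(k+k^{p-1}/\eps^2)$ for static inputs and oblivious streams by correcting the bias of an approximate maximum over several levels of accuracy. Against an adaptive adversary they pay $\tO(k/\eps+k^{p-1}/\eps^2)$. They trace the term $k/\eps$ to the difference estimator framework and pose its removal as an open direction. Theorem~\ref{thm:robust} removes it, and does not use difference estimators. The results of~\cite{WXZ26} concern estimation rather than sampling. On the sampling side, \cite[Section 2.1]{LSWXZ25} remarks that the step of that sampler which finds candidate coordinates can be run for $s$ samples at cost about $k+sk^{p-1}$. Its later steps contact all $k$ servers for each sample.

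\subsection{Technical Overview}

\subsubsection{\texorpdfstring{$L_p$}{Lp} Sampling}
The samplers and estimators of~\cite{EKMWZ24,LSWXZ25,WXZ26} rescale $f$ by exponential random variables and search for the largest coordinate. This requires approximating frequencies, which introduces both error and logarithmic overhead. Our protocol never approximates a frequency.

\paragraph{Powers as mixtures of threshold events.}
Suppose that we sample the copies of coordinate $i$ at rate $\lambda$, and wait until $q$ samples have appeared. We call such an experiment a \emph{trap}, and say that it has \emph{sprung} once it has $q$ samples. For any integer $q>p$, a change of variables shows that
\[
\int_0^\infty\Pr[\Poi(\lambda f_i)\ge q]\,\frac{d\lambda}{\lambda^{p+1}}\quad\text{is a constant multiple of}\quad f_i^p .
\]
So if the traps form a Poisson process with this density of rates, the number of sprung traps of coordinate $i$ is Poisson with mean exactly proportional to $f_i^p$, however $f_i$ is split among the servers. We give each trap a random key and output the coordinates of the $s$ sprung traps with the smallest keys.

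For $q=1$, the identity is the L\'evy--Khintchine representation of $z^p$ with $p<1$. It underlies the streaming samplers of Cohen and Geri~\cite{CG19} and Pettie and Wang~\cite{PW25}, and for $p<1$ our sampler is a distributed version of that idea. Taking $q>1$ reaches the convex powers. Keeping the smallest keys under an occasionally broadcast threshold is the standard method for uniform samples~\cite{CMYZ12,TW11}.

\paragraph{Detecting sprung traps.}
For $p>1$, the servers cannot report all their samples, because the total rate $\int\lambda f_i\cdot\lambda^{-p-1}d\lambda$ diverges at zero. Nor can we drop the traps with small $\lambda$, since the output would no longer be exact. Instead, we draw in advance, with shared randomness, the local counts at which each server would produce a sample. The $q-1$ lowest of these, across all servers, are declared \emph{quiet}, and are not reported. A trap cannot spring from quiet samples alone. When the coordinator first hears of a trap, it knows which servers own the quiet samples, and contacts only those. Each report thus leads to $\cO(1)$ messages.

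A server with count $x$ now rarely reports a trap with $\lambda\ll1/(kx)$. Its reporting rate is therefore about $\int_{1/(kx)}^\infty\lambda x\cdot\lambda^{-p-1}d\lambda=\Theta(k^{p-1}x^p)$, which is the source of the factor $k^{p-1}$.

\paragraph{Lower bound.}
If a new coordinate becomes heavy, then some server must speak. A server cannot see whether other servers are receiving the same coordinate. For $p>1$, it must allow for the possibility that all of them are, and we give the servers different coordinates. This is an online form of the set disjointness instances used in~\cite{WZ12,LSWXZ25}. For $p\le1$, it must allow for the possibility that none of them are, and we give all servers the same coordinate. The argument can be repeated after any prefix, which produces the factor $\log m$.

\subsubsection{Adversarial Robustness}
Even on an adaptive stream, the number of traps sprung by an update is conditionally Poisson, with mean proportional to the increase in $F_p$. Counting sprung traps therefore gives a robust estimate. This extends to all $p$ the observation of Cohen, Shechner, and Stemmer~\cite{CSS25} that counting by independent sampling is robust.

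The difficulty is that the adversary may attack the \emph{communication}. A change in the output suggests that the last coordinate has an active trap, and sending that coordinate to every server may then cause $k$ reports. We can afford this for $p\ge2$, but for $p<2$ it would bring back a term $k/\eps$. We therefore change the output only at times chosen by private coins, and only through noisy comparisons. Adding one trap then raises the probability of any sequence of outputs by a factor of at most two, so adaptivity can at most double our bound on the expected number of reports.

Using differential privacy to hide an algorithm's randomness is due to Hassidim et al.~\cite{HKMMS20}, and was brought to distributed counting in~\cite{XZH23}. Our comparison is a one-sided variant of the sparse vector technique~\cite{DNRRV09}. We use it only to bound cost, which is why a constant likelihood ratio suffices.

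\subsection{Preliminaries}
\paragraph{The model.}
We use the usual event-driven convention. A server that receives an update may send a message to the coordinator. A party that receives a message may send further messages, and the exchange ends before the next update arrives. There is no global clock: a party that receives neither an update nor a message keeps its state. Every message travels between the coordinator and one server, so a broadcast costs $k$ messages. Servers store their local vectors, and we do not charge for local space or computation.

\paragraph{Global and local moments.}
Let $\bar p=\max(1,p)$ and $\beta=k^{\bar p-1}$, and define
\[
\Phi_t=\sum_i\bigl(f_i^{(t)}\bigr)^p,\qquad A_t=\sum_{i,j}\bigl(f_i^{(t)}(j)\bigr)^p .
\]
Both sequences are nondecreasing, equal $0$ at $t=0$ and $1$ at $t=1$, and are at most $m^{\bar p}$. We write $\Delta\Phi_t=\Phi_t-\Phi_{t-1}$ and $\Delta A_t=A_t-A_{t-1}$. The server that receives update $t$ knows $\Delta A_t$. The quantity $A_t$ also governs the sampling rates in~\cite{LSWXZ25}, and sampling by its increments is used in~\cite{WXZ26}.

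\begin{lemma}\label{lem:growth}
On every stream, $\beta A_t\le K\Phi_t$ for all $t$, and
\[
\sum_{t=2}^m\frac{\Delta\Phi_t}{\Phi_{t-1}}=\cO(\log m),\qquad
\beta\sum_{t=2}^m\frac{\Delta A_t}{\Phi_{t-1}}=\cO(K\log m).
\]
\end{lemma}
\begin{proof}
For $p\ge1$ we have $\beta=K$ and $A_t\le\Phi_t$. For $p<1$ we have $\beta=1$ and, by concavity, $A_t\le k^{1-p}\Phi_t$.

Let $B$ be either of the sequences $A$ and $\Phi$. One update increases $B^{1/\bar p}$ by at most $1$, by Minkowski's inequality if $p\ge1$ and by subadditivity if $p<1$. So for $t\ge2$, the ratio $z=B_t/B_{t-1}$ lies in $[1,2^{\bar p}]$, and $z-1\le z\ln z\le2^{\bar p}\ln z$. Summing gives $\sum_{t\ge2}\Delta B_t/B_{t-1}\le2^{\bar p}\bar p\ln m$. The last claim follows because $\beta/\Phi_{t-1}\le K/A_{t-1}$.
\end{proof}

\paragraph{Poisson processes.}
A Poisson process $\Pi$ with intensity $\Lambda$ has $\Poi(\Lambda(D))$ points in each measurable set $D$, independently for disjoint sets. We write $\Pi+a$ for $\Pi$ with the point $a$ added.

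\begin{fact}[Mecke equation, Theorem 4.1 in \cite{LP17}]\label{fact:mecke}
If $\Lambda$ is $\sigma$-finite and $g\ge0$ is measurable, then
\[
\E\sum_{a\in\Pi}g(a,\Pi)=\int\E\,g(a,\Pi+a)\,\Lambda(da).
\]
\end{fact}

\begin{fact}[Ville's inequality]\label{fact:ville}
If $(W_t)$ is a nonnegative supermartingale that starts at $1$, then $\Pr[\sup_tW_t\ge e^L]\le e^{-L}$.
\end{fact}

\begin{lemma}\label{lem:integral}
For an integer $r\ge1$ and reals $0<b<r$ and $x\ge0$,
\[
\int_0^\infty\Pr[\Poi(\lambda x)\ge r]\,\frac{d\lambda}{\lambda^{b+1}}=I(r,b)\,x^b,
\qquad\text{where } I(r,b):=\frac{\Gamma(r-b)}{b\,\Gamma(r)} .
\]
\end{lemma}
\begin{proof}
We may assume $x>0$. Let $G$ be a sum of $r$ independent standard exponentials, so that $\Pr[\Poi(\lambda x)\ge r]=\Pr[G\le\lambda x]$. The integral equals $\E\int_{G/x}^\infty\lambda^{-b-1}d\lambda=x^b\,\E[G^{-b}]/b$, and $\E[G^{-b}]=\Gamma(r-b)/\Gamma(r)$.
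\end{proof}

\section{Truly Perfect \texorpdfstring{$L_p$}{Lp} Sampler}
We define the traps in Section~\ref{sec:traps} and show how to detect them in Section~\ref{sec:detect}. Section~\ref{sec:sampler} constructs the sampler, and Section~\ref{sec:lb} proves the lower bound.

\subsection{A Poisson Process of Traps}\label{sec:traps}
Let $q=1$ if $p\le1$, and $q=\lfloor p\rfloor+1$ if $p>1$.

\begin{definition}
A \emph{mark} is a pair $(j,y)\in[k]\times(0,\infty)$, and $y$ is its \emph{height}. A \emph{trap} is a triple $a=(i,M,u)$ of a coordinate $i\in[n]$, a finite set $M$ of marks, and a \emph{key} $u>0$. A mark $(j,y)\in M$ is \emph{covered} at time $t$ if $y\le f_i^{(t)}(j)$. The trap is \emph{sprung} if at least $q$ of its marks are covered. The $q-1$ marks of $M$ of lowest height are \emph{quiet}, and the others are \emph{loud}.
\end{definition}

We now choose a measure $\mu$ on sets of marks. Suppose first that $p\ne1$. For $\lambda>0$, draw for each server an independent Poisson process of rate $\lambda$ on $(0,\infty)$, and keep the first $q$ points of each. Let $P_\lambda$ be the law of the resulting set of $qk$ marks, and put
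\[
\mu=\frac1{I(q,p)}\int_0^\infty P_\lambda\,\frac{d\lambda}{\lambda^{p+1}} .
\]
For $p=1$, let $\mu$ be the measure on single marks $\{(j,y)\}$ given by counting measure in $j$ and Lebesgue measure in $y$. The first lemma shows that $\mu$ represents the $p$-th power exactly.

\begin{lemma}\label{lem:sprung}
For all $x_1,\dots,x_k\ge0$, the sets $M$ with at least $q$ marks $(j,y)$ satisfying $y\le x_j$ have $\mu$-measure $(x_1+\dots+x_k)^p$.
\end{lemma}
\begin{proof}
For $p=1$ this is immediate. Otherwise, before we discard any points, the number of points $(j,y)$ with $y\le x_j$ is $\Poi(\lambda\sum_jx_j)$. Keeping the first $q$ points of each server does not change whether this number is at least $q$. Now apply Lemma~\ref{lem:integral} with $r=q$ and $b=p$.
\end{proof}

The second lemma shows that loud marks are sparse. Let $\kappa=1$ for $p\le1$, and $\kappa=\frac{\lfloor p\rfloor}{p-1}\,k^{p-1}$ for $p>1$. In both cases $\kappa=\cO(\beta)$.

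\begin{lemma}\label{lem:loud}
Fix a server $j$ and $0\le x'<x$. Let $\ell(M)$ be the number of loud marks $(j,y)\in M$ with $x'<y\le x$. Then $\int\ell\,d\mu\le\kappa\,\bigl(x^p-(x')^p\bigr)$.
\end{lemma}
\begin{proof}
If $p\le1$, then $M$ has at most one mark at server $j$. By Lemma~\ref{lem:sprung}, applied with all other counts equal to zero, the sets with such a mark of height at most $x$ have measure $x^p$. The claim follows by subtraction.

Let $p>1$ and fix $\lambda$. The $k$ processes together form a Poisson process on $[k]\times(0,\infty)$, whose $q-1$ lowest points are all kept and are the quiet marks. Hence a point $(j,y)$ can be a loud mark only if at least $q-1$ other points lie below height $y$. By Fact~\ref{fact:mecke},
\[
\int\ell\,dP_\lambda\le\int_{x'}^x\lambda\,\Pr[\Poi(\lambda ky)\ge q-1]\,dy .
\]
We integrate over $\lambda$ using Lemma~\ref{lem:integral} with $r=q-1$ and $b=p-1$, which applies since $0<p-1<q-1$. This gives
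\[
\int\ell\,d\mu\le\frac{I(q-1,p-1)}{I(q,p)}\int_{x'}^x(ky)^{p-1}dy
=\frac{p(q-1)}{p-1}\cdot\frac{k^{p-1}\bigl(x^p-(x')^p\bigr)}{p}
=\kappa\,\bigl(x^p-(x')^p\bigr).\qedhere
\]
\end{proof}

The shared randomness is a Poisson process $\Pi$ of traps. Its intensity $\Lambda$ is the product of counting measure on $[n]$, the measure $\mu$, and Lebesgue measure on keys. Every trap has a loud mark, so $\Lambda$ is $\sigma$-finite by Lemma~\ref{lem:loud}. The same lemma shows that for any finite $\tau$, almost surely only finitely many traps have key at most $\tau$ and a loud mark of height at most $m$.

\subsection{Detection of Sprung Traps}\label{sec:detect}
Suppose that all parties know a threshold $\tau$, which may be lowered by a broadcast at the end of a step. Let $\tau_{t-1}$ be its value during step $t$. A trap is \emph{live} at step $t$ if its key is at most $\tau_{t-1}$. Algorithm~\ref{alg:detect} finds the live traps that have sprung.

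\begin{algorithm}[!htb]
\caption{\textsc{Detect}: finding the live sprung traps}\label{alg:detect}
\begin{algorithmic}[1]
\Statex \textbf{Server $j$, when an update raises $f_i(j)$ to $x$:}
\If{a live trap of coordinate $i$ has a loud mark $(j,y)$ with $\lceil y\rceil=x$}
\State Send \textsc{Report}$(i,x)$
\EndIf
\Statex \textbf{Coordinator, on \textsc{Report}$(i,x)$ from server $j$:}
\For{each live trap $a$ of coordinate $i$ and each loud mark $(j,y)$ of $a$ with $\lceil y\rceil=x$}
\State Record the mark as covered
\If{this is the first mark recorded for $a$}
\State For each quiet mark $(j',y')$ of $a$, send \textsc{Watch}$(i,\lceil y'\rceil)$ to server $j'$
\EndIf
\EndFor
\Statex \textbf{Server $j'$, after \textsc{Watch}$(i,x')$:}
\State Reply \textsc{Reached}$(i,x')$ as soon as $f_i(j')\ge x'$ \Comment{Possibly at once}
\Statex \textbf{Coordinator, on \textsc{Reached}$(i,x')$:}
\State Record the corresponding quiet mark as covered
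\end{algorithmic}
\end{algorithm}

For a trap $a$, let $\ell_t(a)$ be the number of its loud marks that become covered at step $t$. This is defined for every possible trap, whether or not it belongs to $\Pi$. For a trap with key $u$, let
\[
c(a)=\sum_{t=1}^m\ell_t(a)\,\mathbf 1[u\le\tau_{t-1}],\qquad\text{and put}\qquad X=\sum_{a\in\Pi}c(a).
\]

\begin{lemma}\label{lem:detect}
At the end of every step $t$, the coordinator knows exactly which of the traps live at step $t$ are sprung. \textsc{Detect} sends at most $(2q-1)X$ messages, each of one word.
\end{lemma}
\begin{proof}
Thresholds never increase, so a live trap was also live at all earlier steps. Hence all its covered loud marks have been reported. If there are none, then it has at most $q-1$ covered marks and is not sprung. Otherwise each of its quiet marks has been watched, and the coordinator knows all its covered marks.

There are at most $X$ reports. At most $X$ traps have a recorded mark, and each causes $q-1$ watch requests and at most $q-1$ replies. A quiet mark is lower than every loud mark of the same trap, so every count that is sent is at most $m$.
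\end{proof}

\subsection{Sampler Construction}\label{sec:sampler}
Fix the stream. For $t\ge1$, let $T_t=T_t(\Pi)$ be the $s$-th smallest key among all traps that are sprung at time $t$. The sampler appears in Algorithm~\ref{alg:sampler}. It uses the parameters $R=k/(sK)$ and $\rho=2+\sqrt R$.

\begin{algorithm}[!htb]
\caption{Truly perfect continuous $L_p$ sampler of size $s$}\label{alg:sampler}
\begin{algorithmic}[1]
\State A server that has not yet received a broadcast forwards its update \Comment{Only at $t=1$}
\State The coordinator broadcasts $(i_1,j_1)$, and every party sets $\tau\gets T_1$
\For{each step $t\ge1$}
\State Run \textsc{Detect} on update $t$
\State Output the coordinates of the $s$ live sprung traps with smallest keys, in order of key
\State Let $T$ be the largest of these $s$ keys
\While{$\tau/\rho\ge T$}
\State Tell all servers to set $\tau\gets\tau/\rho$
\EndWhile
\EndFor
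\end{algorithmic}
\end{algorithm}

\paragraph{Correctness.}
We first determine the law of the output.

\begin{lemma}\label{lem:correct}
At every time $t\ge1$, the output of Algorithm~\ref{alg:sampler} consists of $s$ independent exact $L_p$ samples of $f^{(t)}$. The coordinator knows $T_t$, and $T_t\le\tau_t<\rho T_t$. Moreover, $\Phi_tT_t$ is distributed as a sum of $s$ independent standard exponentials.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:sprung}, the keys of the sprung traps of coordinate $i$ form a Poisson process of rate $(f_i^{(t)})^p$ on $(0,\infty)$, independently for different $i$. Equivalently, the keys of all sprung traps form a Poisson process of rate $\Phi_t$, and each key independently belongs to coordinate $i$ with probability $(f_i^{(t)})^p/\Phi_t$. This gives the law of $T_t$ and of the coordinates of the first $s$ sprung traps.

It remains to see that the coordinator finds these traps. We have $T_1=\tau_0$. Sprung traps stay sprung, so for $t\ge2$ we have $T_t\le T_{t-1}\le\tau_{t-1}$ by induction. Thus the first $s$ sprung traps are live at step $t$, and Lemma~\ref{lem:detect} gives $T=T_t$. The while loop then ensures $T_t\le\tau_t<\rho T_t$.
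\end{proof}

\paragraph{Communication cost.}
The thresholds depend on the traps. The next proof handles this dependence by noting that an additional trap can only lower $T_t$.

\begin{lemma}\label{lem:cost}
In Algorithm~\ref{alg:sampler}, $\E X=\cO(\rho sK\log m)$, and the expected number of threshold broadcasts is at most $\bar p\ln m/\ln\rho$.
\end{lemma}
\begin{proof}
Fix $t$ and let $t'=\max(1,t-1)$, so that $\tau_{t-1}\le\rho T_{t'}$. Write $u_a$ for the key of $a$. By Fact~\ref{fact:mecke} and the inequality $T_{t'}(\Pi+a)\le T_{t'}(\Pi)$,
\[
\E\sum_{a\in\Pi}\ell_t(a)\,\mathbf 1[u_a\le\rho T_{t'}(\Pi)]
\le\int\ell_t(a)\Pr[u_a\le\rho T_{t'}(\Pi)]\,\Lambda(da)
\le\kappa\,\Delta A_t\cdot\rho\,\E T_{t'} .
\]
The last step integrates separately over the key and, by Lemma~\ref{lem:loud}, over the marks. Since $\E T_{t'}=s/\Phi_{t'}$, summing over $t$ and applying Lemma~\ref{lem:growth} gives
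\[
\E X\le\rho s\kappa\left(1+\sum_{t=2}^m\frac{\Delta A_t}{\Phi_{t-1}}\right)=\cO(\rho sK\log m).
\]
The number of threshold broadcasts is $\log_\rho(\tau_0/\tau_m)\le\log_\rho(T_1/T_m)$. By Lemma~\ref{lem:correct}, $\ln T_1$ and $\ln(\Phi_mT_m)$ have the same finite mean. Therefore $\E\ln(T_1/T_m)=\ln\Phi_m\le\bar p\ln m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ub}]
Correctness is Lemma~\ref{lem:correct}. By Lemmas~\ref{lem:detect} and~\ref{lem:cost}, the expected number of messages is
\[
\cO\left(k+\rho sK\log m+\frac{k\log m}{\log\rho}\right).
\]
Each term is $\cO(k\log m/\log(1+R))$. For the first, use $R\le k\le m$. For the second, $\rho sK=k(2/R+1/\sqrt R)\le3k/\ln(1+R)$, because $\ln(1+R)\le\min(R,\sqrt R)$. For the third, use $\rho^2\ge1+R$. The simplified bound follows from $1/\ln(1+R)\le1+1/R$.
\end{proof}

\paragraph{Estimation and static inputs.}
In the static problem, the servers hold fixed nonnegative integer vectors whose entries sum to at most $m$, and the coordinator answers once.

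\begin{corollary}\label{cor:est}
For static inputs, $s$ independent exact $L_p$ samples can be drawn with $\cO(k+sK)$ words in expectation, and $F_p$ can be estimated within a factor $1\pm\eps$ with probability $2/3$ using $\cO(k+K/\eps^2)$ words in expectation. For a fixed stream, an estimate with this guarantee at each given time can be maintained with $\cO((k+K/\eps^2)\log m)$ words in expectation.
\end{corollary}
\begin{proof}
We drop the time index for static inputs, and assume $f\neq0$. Each server sends its share of $A$, rounded up to an integer. The coordinator broadcasts the sum $\widehat A\in[A,2A]$. Let $\tau^*=2sK/(\beta\widehat A)$, so that $s/\Phi\le\tau^*\le2sK/(\beta A)$ by Lemma~\ref{lem:growth}. In round $r=0,1,\dots$, the servers take turns feeding their vectors to a new run of \textsc{Detect} with the same $\Pi$ and threshold $2^r\tau^*$. We stop once $s$ sprung traps have been found.

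Round $r\ge1$ is run only if $T>2^{r-1}\tau^*$, which has probability at most $2^{1-r}$ by Markov's inequality. So starting and ending the turns takes $\cO(k)$ messages in expectation. The thresholds used sum to at most $2\tau^*+4T$, and adding a trap cannot cause an extra round. As in Lemma~\ref{lem:cost}, the expected total of $X$ over all rounds is therefore at most $\kappa A(2\tau^*+4s/\Phi)=\cO(sK)$.

For estimation in either setting, take $s=\lceil12/\eps^2\rceil$ and output $s/T$. The variable $\Phi T$ has mean and variance $s$. By Chebyshev's inequality it lies in $(1\pm\eps/2)s$ with probability at least $2/3$, and then $s/T\in(1\pm\eps)\Phi$.
\end{proof}

\paragraph{Private randomness.}
Newman's argument~\cite{New91} removes shared randomness at the price of a small error. A rarely used second protocol cancels that error. This conversion is nonconstructive, and we claim it only for the sampler.

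\begin{lemma}\label{lem:private}
Theorem~\ref{thm:ub} holds with private randomness and $\cO(ks)$ additional messages. The additional term is absorbed if $s=\cO(1)$ or $p\ge2$.
\end{lemma}
\begin{proof}
Modify the sampler so that, after $m$ messages, the servers are told to send all their past and future updates. The coordinator can still compute the same outputs. The cost at most triples, and it is now always at most $3m$.

For a stream $\sigma$, let $P_\sigma$ be the target law on $[n]^s$ at its end. Every nonzero value of $P_\sigma$ is at least $m^{-\bar ps}$. Draw $D$ independent copies of $\Pi$, and let $Q_\sigma$ be the law of the output when a uniformly random copy is used. Almost surely, $Q_\sigma$ vanishes wherever $P_\sigma$ does. There are at most $m(nk)^m$ streams and $n^s$ tuples. By Hoeffding's inequality and a union bound, for some $D=\cO(m^{2+2\bar ps}(m+s)\log nk)$ we can fix the copies so that two properties hold for every $\sigma$. First, $|Q_\sigma-P_\sigma|\le m^{-1-\bar ps}$ pointwise, and hence $Q_\sigma\le(1+1/m)P_\sigma$. Second, the average cost over the copies exceeds the expected cost by at most $1$.

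When the first update is forwarded, the coordinator makes a private choice. With probability $m/(m+1)$, it broadcasts the index of a random copy, which takes $\cO(s)$ words per server, and the parties run the sampler with that copy. Otherwise it asks for all updates, at cost at most $2m$. In that case it knows the current prefix $\sigma$ and samples from $(m+1)P_\sigma-mQ_\sigma$, which is a probability distribution. The mixture of the two output laws is exactly $P_\sigma$.
\end{proof}

\subsection{Lower Bounds for Sampling}\label{sec:lb}
Fix a sampler of size $s$ and error $1/4$. Let $\sigma$ be a nonempty stream with moment $\Phi$, and let $w\ge1$ be an integer with $|\sigma|+kw\le m$. The \emph{block} $(i,j)$ consists of $w$ insertions of $i$ at server $j$. Let $\pi(i,j)$ be the probability that server $j$, starting from its state after $\sigma$, sends a message when it receives this block and nothing else. A coordinate is \emph{fresh} if it does not occur in $\sigma$.

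\begin{lemma}\label{lem:speak}
\begin{enumerate}
\item If $i$ is fresh and $J\subseteq[k]$ satisfies $(|J|w)^p\ge3\Phi/s$, then $\sum_{j\in J}\pi(i,j)\ge1/4$.
\item For any coordinates $i_1,\dots,i_k$, appending the blocks $(i_1,1),\dots,(i_k,k)$ to $\sigma$ causes at least $\sum_j\pi(i_j,j)$ messages in expectation.
\end{enumerate}
\end{lemma}
\begin{proof}
For the first claim, append the blocks $(i,j)$ for $j\in J$. Before these blocks, the output contains $i$ with probability at most $1/4$. After them, $s$ exact samples all miss $i$ with probability at most $(1+3/s)^{-s}\le1/4$, so the output contains $i$ with probability at least $1/2$. Hence, with probability at least $1/4$, the output changes and some message is sent during the blocks. The first such message comes from a server $j\in J$ that has received nothing but its own block since the end of $\sigma$. A union bound over $j$ gives the claim.

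For the second claim, fix all random bits, and consider a server $j$ that would send a message on the block $(i_j,j)$ alone. Either it receives a message between the end of $\sigma$ and the start of its block, or it starts the block in the same state and sends one. In both cases some message has $j$ as an endpoint. These messages are distinct for distinct servers.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lb}]
Let $b=\max(1,1/p)$ and $H=N^{1/(2b)}/3$. We build two streams, which depend on the protocol but not on its random bits. Both start with $\lceil ks^{1/p}\rceil$ copies of one coordinate, so that the initial moment $\Phi_{\mathrm{init}}$ lies in $[sk^p,2^psk^p]$. As long as the current moment $\Phi$ is at most $H$, we append a \emph{phase}, consisting of one block for each server. The block length is
\[
w=\left\lceil\frac{(3\Phi/s)^{1/p}}r\right\rceil\le\frac{2(3\Phi/s)^{1/p}}r,
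\]
where $r=1$ in the first stream and $r=k$ in the second. The inequality holds because $\Phi\ge sk^p$.

A stream with moment at most $H$ has length at most $H^b\le\sqrt N$, and $kw\le2k\sqrt N$. So if $C_p$ is large enough, then before every phase we have $|\sigma|+kw\le N$, and at least $k$ coordinates are fresh. Also $\ln(H/\Phi_{\mathrm{init}})=\Omega(\log N)$. Consequently, if each phase multiplies the moment by at most $1+g$, then there are $\Omega(\log N/\log(1+g))$ phases.

\emph{First stream.} In each phase, all servers receive the same fresh coordinate $i$. The first part of Lemma~\ref{lem:speak}, with $J=\{j\}$, gives $\pi(i,j)\ge1/4$ for every $j$. By the second part, the phase costs at least $k/4$ messages in expectation. The moment grows by $(kw)^p$, so we may take $g=3\cdot2^p\,k^p/s$. Since $\log(1+g)=\cO(\log(1+k^p/s))$, the total cost is $\Omega(k\log N/\log(1+k^p/s))$.

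\emph{Second stream.} In each phase, take distinct fresh coordinates $i_1,\dots,i_k$, indexed modulo $k$. The first part of Lemma~\ref{lem:speak}, with $J=[k]$, gives $\sum_{l,j}\pi(i_l,j)\ge k/4$. Hence some shift $d$ satisfies $\sum_j\pi(i_{j+d},j)\ge1/4$. We give server $j$ the coordinate $i_{j+d}$, and the phase costs at least $1/4$ in expectation. The moment grows by only $kw^p$, so we may take $g=3\cdot2^p/(sk^{p-1})$. Since $\ln(1+g)\le g$, the total cost is $\Omega(sk^{p-1}\log N)$.

The more expensive of the two streams proves the theorem.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:tight}]
Here $\log N=\Theta(\log m)$. If $p\le1$, then $k/(sK)=k^p/s$, so the upper bound equals the first term of the lower bound. If $p>1$ and $sK\ge k$, which always holds for $p\ge2$, then the upper bound is $\Theta(sk^{p-1}\log m)$, the second term. If $1<p<2$ and $s\le k^{2-p-\Omega(1)}$, then the upper bound is $\cO(k\log m/\log k)$, and the first term is always $\Omega(k\log m/\log k)$.
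\end{proof}

\section{Adversarially Robust \texorpdfstring{$F_p$}{Fp} Estimation}
In this section we prove Theorem~\ref{thm:robust}. We describe the protocol, prove that it is accurate, and then bound its cost on adaptive streams.

\subsection{Outline of the Protocol}
Set
\[
\alpha=\frac\eps5,\qquad U=m^{\bar p},\qquad L=\ln\frac{6U^2}\delta,\qquad S=\frac{32L}{\alpha^2}.
\]
The coordinator keeps a hidden estimate $\hP$ and a published estimate $Z$. It compares them only at certain steps, called \emph{checks}. For $p<2$, the checks are requested by the servers through messages that we call \emph{ticks}. Ticks and coin tosses use private randomness. The details are in Algorithm~\ref{alg:robust}.

\begin{algorithm}[!htb]
\caption{Adversarially robust $F_p$ estimation}\label{alg:robust}
\begin{algorithmic}[1]
\State $\hP\gets0$, $Z\gets1$, $\tau\gets S$
\For{each step $t\ge1$}
\State Run \textsc{Detect}, and let $N_t$ be the number of live traps that become sprung at this step
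\State $\hP\gets\hP+N_t/\tau$
\If{$p<2$}
\State Server $j_t$ sends a tick with probability $1-\exp(-\beta\tau\,\Delta A_t)$
\EndIf
\If{($p<2$ and a tick was sent) or ($p\ge2$ and $N_t>0$)} \Comment{Step $t$ is a check}
\While{$Z<U$}
\State Toss a coin with heads probability $\min\bigl\{1,\exp\bigl(\frac L\alpha(\hP/Z-1)\bigr)\bigr\}$
\State On heads set $Z\gets(1+\alpha)Z$; on tails leave the while loop
\EndWhile
\State $\tau\gets S/2^{\lfloor\log_2Z\rfloor}$, and broadcast the exponent if it has changed
\EndIf
\State Publish $Z$
\EndFor
\end{algorithmic}
\end{algorithm}

We write $\hP_t$, $Z_t$, and $\tau_t$ for the values after step $t$. The thresholds never increase, and
\begin{equation}\label{eq:tau}
S/Z_t\le\tau_t<2S/Z_t,\qquad\tau_t\le S .
\end{equation}
By fixing its random bits, we may assume that the adversary is deterministic. Let the \emph{history} $\mathcal H_t$ consist of $N_1,\dots,N_t$ and the outcomes of all tick decisions and tosses in the first $t$ steps. Then $\mathcal H_{t-1}$ determines the first $t$ updates and the thresholds $\tau_0,\dots,\tau_{t-1}$.

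\subsection{Accuracy on Adaptive Streams}
We first show that adaptivity does not affect the law of the counts.

\begin{lemma}\label{lem:poisson}
Conditioned on $\mathcal H_{t-1}$, the count $N_t$ has law $\Poi(\tau_{t-1}\Delta\Phi_t)$.
\end{lemma}
\begin{proof}
Fix one of the countably many values $h$ of $\mathcal H_{t-1}$, with counts $n_1,\dots,n_{t-1}$, and consider the updates and thresholds that it determines. For $v\le t$, let $D_v$ be the set of all possible traps that have key at most $\tau_{v-1}$ and are sprung at time $v$ but not at time $v-1$. These sets are deterministic and disjoint, and $\Lambda(D_v)=\tau_{v-1}\Delta\Phi_v$ by Lemma~\ref{lem:sprung}.

Implement each tick decision and toss by comparing a new uniform variable with the required probability. Along $h$, these probabilities are fixed numbers. By induction on the steps, the event $\mathcal H_{t-1}=h$ is the intersection of the events $|\Pi\cap D_v|=n_v$ for $v<t$ with an event that depends only on the uniform variables. It is thus independent of $|\Pi\cap D_t|$, which equals $N_t$ on this event.
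\end{proof}

Call step $t$ \emph{$V$-regular} if $\Phi_t\le V$ and $Z_{t-1}\le2V$. Let $\mathcal E$ be the event that all of the following hold.
\begin{enumerate}
\item[(a)] For every $V\in\{1,2,4,\dots,2^{\lceil\log_2U\rceil}\}$ and every $V$-regular step $t$, we have $|\hP_t-\Phi_t|\le\alpha V/2$.
\item[(b)] No coin lands heads while $\hP<(1-\alpha)Z$.
\item[(c)] If $p<2$, $0\le v<t$, and there is no tick in steps $v+1,\dots,t$, then $\beta(A_t-A_v)\le\alpha^2Z_v$.
\end{enumerate}

\begin{lemma}\label{lem:good}
$\Pr[\mathcal E]\ge1-\delta/U$.
\end{lemma}
\begin{proof}
For (a), fix $V$ and $\theta=\pm\alpha S/(8V)$. The $V$-regular steps form a prefix of the stream, and $\mathcal H_{t-1}$ determines whether step $t$ belongs to it. At such a step, $d:=1/\tau_{t-1}$ is at most $2V/S$ by~\eqref{eq:tau}, so $|\theta d|\le1$. By Lemma~\ref{lem:poisson},
\[
\E\left[e^{\theta(dN_t-\Delta\Phi_t)}\,\middle|\,\mathcal H_{t-1}\right]
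=\exp\left(\frac{\Delta\Phi_t}d\bigl(e^{\theta d}-1-\theta d\bigr)\right)
\le\exp\left(\frac{2\theta^2V\Delta\Phi_t}S\right).
\]
So $\exp\bigl(\theta(\hP_t-\Phi_t)-2\theta^2V\Phi_t/S\bigr)$, frozen after the last $V$-regular step, is a supermartingale that starts at $1$. If (a) fails for $V$, then for one of the two signs of $\theta$ its exponent reaches $\alpha^2S/16-\alpha^2S/32=L$. By Fact~\ref{fact:ville} and a union bound, (a) fails with probability at most $2(\lceil\log_2U\rceil+1)e^{-L}\le4Ue^{-L}$.

For (b), a violation during a check requires that the first toss of that check made with $\hP<(1-\alpha)Z$ lands heads. This has probability at most $e^{-L}$, and there are at most $m$ checks.

For (c), fix $v$. The threshold stays equal to $\tau_v$ until the next tick, so
\[
W_t=\mathbf 1[\text{no tick in steps }v+1,\dots,t]\cdot\exp\bigl(\beta\tau_v(A_t-A_v)\bigr),\qquad t\ge v,
\]
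is a martingale with $W_v=1$. Except with probability $e^{-L}$, it stays below $e^L$. In that case the absence of ticks implies $\beta(A_t-A_v)\le L/\tau_v\le LZ_v/S\le\alpha^2Z_v$. There are $m$ choices of $v$.

Since $m\le U$, the total failure probability is at most $6Ue^{-L}=\delta/U$.
\end{proof}

\begin{lemma}\label{lem:accuracy}
On $\mathcal E$, we have $\Phi_t/(1+4\alpha)\le Z_t\le(1+4\alpha)\Phi_t$ for all $t\in[m]$.
\end{lemma}
\begin{proof}
Since $\alpha\le1/5$, we have $(1+\alpha)^2/(1-\alpha)\le1+4\alpha\le2$.

We first show by induction that $|\hP_t-\Phi_t|\le\alpha\Phi_t$ and $Z_t\le(1+4\alpha)\Phi_t$. At step $t$ we know that $Z_{t-1}\le(1+4\alpha)\Phi_t$; for $t=1$ this holds because $Z_0=\Phi_1=1$. Hence step $t$ is $V$-regular for the power of two $V\in[\Phi_t,2\Phi_t)$, and (a) gives the first bound. If $Z$ is not raised at step $t$, the second bound is immediate. Otherwise, applying (b) to the last raise gives $Z_t\le\frac{1+\alpha}{1-\alpha}\hP_t\le(1+4\alpha)\Phi_t$.

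We turn to the lower bound on $Z_t$. Let $v\le t$ be the last check, with $v=0$ if there has been none, so that $Z_t=Z_v$. A coin can land tails only if $\hP<Z$. Therefore
\[
Z_v\ge\min(U,\hP_v)\ge(1-\alpha)\Phi_v ,
\]
and this also holds for $v=0$. We distinguish three cases.

If $p\ge2$, then $\hP_t=\hP_v$, so $Z_t\ge\min(U,\hP_t)\ge(1-\alpha)\Phi_t$.

If $p\le1$, then concavity shows that no update increases $\Phi$ by more than it increases $A$. By (c), $\Phi_t\le\Phi_v+\alpha^2Z_v\le(1+4\alpha)Z_v$.

If $1<p<2$, let $g(j)=f^{(t)}(j)-f^{(v)}(j)\ge0$. By convexity and superadditivity of $z\mapsto z^p$, followed by (c),
\[
\|f^{(t)}-f^{(v)}\|_p^p\le k^{p-1}\sum_{i,j}g_i(j)^p\le\beta(A_t-A_v)\le\alpha^2Z_v\le\alpha^pZ_v .
\]
The triangle inequality gives $\Phi_t^{1/p}\le\Phi_v^{1/p}+\alpha Z_v^{1/p}\le(1+\alpha)\bigl(Z_v/(1-\alpha)\bigr)^{1/p}$. Hence $\Phi_t\le(1+4\alpha)Z_v$.
\end{proof}

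\subsection{Communication on Adaptive Streams}
For an execution of the protocol, define
\[
Y=\sum_{t=1}^m\tau_{t-1}\Delta A_t,\qquad Y'=\sum_{t=1}^m\tau_{t-1}\Delta\Phi_t .
\]
The function $c$ of Section~\ref{sec:detect} depends only on the updates and thresholds of the execution. By Lemma~\ref{lem:loud}, every execution satisfies
\begin{equation}\label{eq:c}
\int c(a)\,\Lambda(da)\le\kappa Y .
\end{equation}

\begin{lemma}\label{lem:Y}
$\beta\,\E Y=\cO(SK\log m)$ and $\E Y'=\cO(S\log m)$.
\end{lemma}
\begin{proof}
On $\mathcal E$, Lemma~\ref{lem:accuracy} and~\eqref{eq:tau} give $\tau_{t-1}\le4S/\Phi_{t-1}$ for $t\ge2$, while $\tau_0=S$. Both bounds then hold pointwise by Lemma~\ref{lem:growth}. Outside $\mathcal E$ we still have $Y,Y'\le SU$, so this case adds at most $S$ to each expectation. Finally, $\beta\le K$.
\end{proof}

If $c$ were independent of $\Pi$, then~\eqref{eq:c} would give $\E X\le\kappa\,\E Y$. The next lemma shows that for $p<2$ the dependence costs at most a factor of two.

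\begin{lemma}\label{lem:small}
If $p<2$, then $\E X\le2\kappa\,\E Y$.
\end{lemma}
\begin{proof}
Let $\omega$ be the list of outcomes of all tick decisions and tosses. Without reference to $\Pi$, it determines the published values, and hence all updates and thresholds. We may thus write $c(a)=c_\omega(a)$. Together, $\omega$ and $\Pi$ determine every $\hP_t$. The probability $\Pr[\omega\mid\Pi]$ is a product with one factor for each tick decision and each toss. We claim that for every trap $a$,
\begin{equation}\label{eq:ratio}
\Pr[\omega\mid\Pi+a]\le2\Pr[\omega\mid\Pi].
\end{equation}

If, along $\omega$, the trap $a$ never becomes sprung while live, then the two products are equal. Otherwise it does so at exactly one step $t_0$. Let $z=Z_{t_0-1}$. Adding $a$ leaves $\hP_t$ unchanged for $t<t_0$, and increases it by $1/\tau_{t_0-1}\le z/S$ for $t\ge t_0$. The factors for tick decisions do not change, and the factors for tails do not increase. From step $t_0$ on, the factor for a heads at published value $Z$ is multiplied by at most $\exp\bigl(\frac{Lz}{\alpha SZ}\bigr)$. These heads occur at the values $Z=z,(1+\alpha)z,(1+\alpha)^2z,\dots$, at most once at each. So the whole product is multiplied by at most
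\[
\exp\left(\frac L{\alpha S}\sum_{l\ge0}(1+\alpha)^{-l}\right)=\exp\left(\frac{(1+\alpha)L}{\alpha^2S}\right)=e^{(1+\alpha)/32}\le2 ,
\]
which proves~\eqref{eq:ratio}.

Now apply Fact~\ref{fact:mecke} to $g(a,\Pi)=\sum_\omega\Pr[\omega\mid\Pi]\,c_\omega(a)$, and then use~\eqref{eq:ratio} and~\eqref{eq:c}:
\[
\E X=\int\E\sum_\omega\Pr[\omega\mid\Pi+a]\,c_\omega(a)\,\Lambda(da)
\le2\,\E\sum_\omega\Pr[\omega\mid\Pi]\int c_\omega(a)\,\Lambda(da)\le2\kappa\,\E Y.\qedhere
\]
\end{proof}

For $p\ge2$, we can afford to let the adversary discover every trap that is counted.

\begin{lemma}\label{lem:large}
If $p\ge2$, then $\E X\le\kappa\,\E Y+qk\,\E Y'$.
\end{lemma}
\begin{proof}
Fix the private randomness, and compare the executions with $\Pi$ and with $\Pi+a$. Write $c_\Pi$ and $c_{\Pi+a}$ for the function $c$ in each. Let $D$ be the set of all possible traps that become sprung while live in the execution with $\Pi$. By Lemma~\ref{lem:sprung}, $\Lambda(D)=Y'$.

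If $a\notin D$, then by induction on $t$ the two executions have the same updates, counts $N_t$, and thresholds, so $c_{\Pi+a}(a)=c_\Pi(a)$. If $a\in D$, then $c_{\Pi+a}(a)\le qk$, the number of marks of $a$. By~\eqref{eq:c}, $\int c_{\Pi+a}(a)\,\Lambda(da)\le\kappa Y+qkY'$. The lemma follows from Fact~\ref{fact:mecke} after averaging over the private randomness.
\end{proof}

\subsection{Completing the Proof}
\begin{proof}[Proof of Theorem~\ref{thm:robust}]
Since $4\alpha\le\eps$, Lemmas~\ref{lem:good} and~\ref{lem:accuracy} show that all published values are $(1+\eps)$-approximations with probability at least $1-\delta$.

There are three kinds of messages. As $Z\le2U$, there are $\cO(\log m)$ broadcasts, which cost $\cO(k\log m)$ messages. A tick is sent at step $t$ with conditional probability at most $\beta\tau_{t-1}\Delta A_t$, so the expected number of ticks is at most $\beta\,\E Y=\cO(SK\log m)$. Finally, \textsc{Detect} sends $\cO(X)$ messages. Recall that $\kappa=\cO(\beta)$, and that $k\le K$ when $p\ge2$. Lemmas~\ref{lem:Y}, \ref{lem:small}, and~\ref{lem:large} therefore give $\E X=\cO(SK\log m)$. Substituting $S=\cO(\eps^{-2}\log(m/\delta))$ completes the proof.
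\end{proof}

\end{document}
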